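\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ADO}{ADO}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Gukov--Manolescu series of special alternating knots]
{The Gukov--Manolescu series\\ of special alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gukov and Manolescu conjectured that the Melvin--Morton--Rozansky
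expansion of a knot can be resummed into a two-variable series with
integer coefficients, which obeys the recurrence of the colored Jones
polynomials.  The general results obtained so far require a monic
Alexander polynomial.  We prove the conjecture for all special
alternating knots, whose Alexander polynomials are almost never monic.
The series is the stability series of Garoufalidis and L\^e: its
coefficients converge in the punctured unit disk, and their asymptotic
expansions at $q=1$ reproduce the Melvin--Morton--Rozansky expansion
to all orders.  In a way that resembles Han's derivation of the quantum MacMahon
Master Theorem from a matrix-tree theorem, we read the colored Jones
polynomial as the balanced part of a product of row sums, and we
control this part by a Laplacian.  We also prove, for the same knots,
the conjecture that the limits of the series at roots of unity are
given by the Akutsu--Deguchi--Ohtsuki polynomials.
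\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The colored Jones polynomials of a knot determine its Alexander
polynomial.  This was conjectured by Melvin and Morton in 1995
\cite{MM} and proved by Bar-Natan and Garoufalidis in 1996 \cite{BG}.
Two years later Rozansky \cite{Roz} showed that the inverse of the
Alexander polynomial is the first term of an infinite expansion, all of
whose terms are rational functions.  In 2019, Gukov and Manolescu
\cite[Conjectures~1.5 and~1.6]{GM} conjectured that this
\emph{Melvin--Morton--Rozansky expansion} can be resummed into a knot
invariant, a series in two variables with integer coefficients, which
satisfies the same recurrence as the colored Jones polynomials.  Their
aim was to obtain $q$-series invariants of closed three-manifolds from
it by surgery.  Gukov, Hsin, Nakajima, Park, Pei and Sopenko
\cite{GHNPPS} then conjectured that the limits of this series at roots
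of unity are given by the polynomials of Akutsu, Deguchi and Ohtsuki
\cite{ADO}.

Gukov and Manolescu treated the torus knots.  Park proved their
conjecture for closures of positive braids \cite{Park20} and of
homogeneous braids \cite{Park21}, and related it to a count of flow
loops for fibered knots \cite{Park26}.  Orland, San Mart\'in Su\'arez,
Saunders-A'Court and Svoboda \cite{OSSS} covered all fibered knots with
at most twelve crossings.  In these results the coefficients of the
series are Laurent polynomials, which is possible only when the
Alexander polynomial is monic.  For the other knots the coefficients
must be infinite $q$-series, and the conjecture becomes a statement
about their behavior at the boundary of the unit disk.  Candidates have
been computed for twist knots and other examples \cite{Park20,OSSS}.
It was observed in \cite{OSSS} that they often coincide with the
\emph{stability series}, introduced by Garoufalidis and L\^e
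\cite{GL15} as a refinement of the tail of Dasbach and Lin \cite{DL}.
In the examples of \cite{OSSS} they recover the
Melvin--Morton--Rozansky expansion whenever the top knot Floer group
lies in a single grading, as it does for alternating knots, but not
always otherwise.  We know of no general theorem in this direction.

\medskip
The colored Jones polynomials are also tied to MacMahon's Master
Theorem.  Huynh and L\^e \cite{HL} expressed them as the inverse of a
noncommutative determinant, by means of the quantum Master Theorem of
Garoufalidis, L\^e and Zeilberger \cite{GLZ}.  Recently Han \cite{Han}
deduced the latter from a noncommutative matrix-tree theorem.  His
argument starts from the products of powers of the \emph{row sums} of
the matrix.  The sum in the Master Theorem is their \emph{balanced}
part, and the determinant, written in terms of the row sums, becomes a
sum over rooted forests.  Since a nonempty forest always leads out to a
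root, it cannot be balanced.

In this paper we prove the
conjectures of \cite{GM} and \cite{GHNPPS} for all special alternating
knots (Theorems~\ref{thm:main} and~\ref{thm:ADO}).  Apart from the
connected sums of two-strand torus knots, none of these knots has a
monic Alexander polynomial.  We attach to the diagram a noncommutative
matrix whose row sums act as the identity.  Their powers then expand
into probability laws, and the colored Jones polynomial is a weighted
sum of the probabilities of the balanced outcomes.  An outcome which
is both balanced and typical lies almost in the kernel of a Laplacian,
and the forest expansion shows that there is essentially only one such
outcome.

This leads to an asymptotic expansion of the colored Jones polynomial
which remains valid for very large colors (Theorem~\ref{thm:unif}).
The recurrence of the colored Jones polynomials transfers it to each
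coefficient of the stability series.  From \cite{Han} we take the
language of row sums and balanced parts; the Laplacian that finally occurs
is commutative.  Several ingredients are known in other contexts.  The
probabilistic reading of a positive crossing goes back to Jones
\cite{Jones}, and our weights are those of a stochastic higher spin
vertex model \cite{CP}.  The linearization by exponentials of heights
is used by Borodin and Gorin for the six-vertex model \cite{BoG}.
Laplace's method for $q$-series at roots of unity is developed in
\cite{GZ}.  The conjectures for arbitrary knots are not settled here.

The results are stated in Section~\ref{sec:main}.  We study the state
sum in Section~\ref{sec:state} and the Laplacian in
Section~\ref{sec:lap}.  The uniform expansion is established in
Section~\ref{sec:unif}, and the main theorem in
Section~\ref{sec:proof}.  The limits at roots of unity are computed in
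Section~\ref{sec:MMT}, and Section~\ref{sec:cons} collects some
corollaries.

\section{Definitions and main results}\label{sec:main}

\subsection{The Melvin--Morton--Rozansky expansion}
Let $J_N(q)\in\Z[q^{\pm1}]$ be the colored Jones polynomial of a
knot~$K$ for the $N$-dimensional representation, equal to~$1$ for the
unknot.  Our convention is that $J_2=q+q^3-q^4$ for the positive
trefoil.  Let $\Delta(x)$ be the Alexander polynomial, with
$\Delta(x)=\Delta(x^{-1})$ and $\Delta(1)=1$.  By \cite{BG,Roz} there
are rational functions $M_k(x)$, with $M_0=1/\Delta$ and
$\Delta^{2k+1}M_k\in\mathbb{Q}[x^{\pm1}]$, such that for every~$N$
\begin{equation}\label{eq:MMR}
J_N(e^{-h})=\sum_{k\ge0}M_k(e^{-Nh})\,h^k
\qquad\text{in }\mathbb{Q}[[h]].
\end{equation}
Garoufalidis and L\^e gave this formal identity an analytic meaning
when $Nh$ is small.

\begin{theorem}[\cite{GL11}]\label{thm:GL11}
For every knot there is $x_0<1$ with the following property.  If
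$x\in(x_0,1)$ is fixed, $h=-(\log x)/N$ and $N\to\infty$, then
$J_N(e^{-h})$ has the asymptotic expansion $\sum_kM_k(x)h^k$.
\end{theorem}

Let $x$ and $E$ act on sequences by $(xu)_N=q^Nu_N$ and
$(Eu)_N=u_{N+1}$, so that $Ex=qxE$.  An \emph{operator} is a polynomial
in $x$ and~$E$ over $\Z[q^{\pm1}]$.  By \cite{GL05}, some nonzero
operator annihilates the sequence $(J_N)_{N\ge1}$.  Operators also act
on series in~$x$, with $E\,x^r=q^rx^r$.

\begin{definition}\label{def:resum}
A series $\sum_rF_r(q)x^r$, with $F_r\in\Z((q))$, \emph{resums} the
expansion~\eqref{eq:MMR} if, for every $r\in\Z$, the series $F_r$
converges for $0<|q|<1$ and
\[
F_r(e^{-h})\;\sim\;\sum_{k\ge0}h^k\,[x^r]M_k(x)\qquad(h\to0^+).
\]
Here $[x^r]$ is the coefficient of $x^r$ in the Laurent expansion at
$x=0$.
\end{definition}

The conjecture of Gukov and Manolescu asks for a knot invariant which
resums~\eqref{eq:MMR} and is annihilated by the operators that
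annihilate~$(J_N)$.  As in \cite{OSSS}, we understand resummation
coefficient by coefficient at $x=0$.  The original wording in \cite{GM}
appeals to Borel summation, about which we make no claim.  The series
of \cite{GM,OSSS} carries an additional factor $x^{1/2}-x^{-1/2}$.

\subsection{The stability series}
The following theorem is stated in \cite{GL15} for the unreduced
polynomials.  This changes the sequence by the factor $(1-q^N)/(1-q)$,
which does not affect the conclusion.

\begin{theorem}[\cite{GL15}]\label{thm:GL15}
Let $K$ be an alternating knot, and let $\widehat J_N$ be $J_N$ divided
by its lowest term.  There are unique series $\phi_r\in\Z((q))$,
$r\ge0$, such that for every $m\ge0$ there is an integer $d_m$ with
\[
\widehat J_N-\sum_{r<m}\phi_r(q)\,q^{rN}\;\in\;q^{mN-d_m}\,\Z[[q]]
\qquad(N\ge1).
\]
\end{theorem}

The series $\phi_0$ is the \emph{tail} of~$K$.  A diagram on the sphere
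is \emph{special} if each of its Seifert circles bounds a face, and a
knot is \emph{special alternating} if it has a reduced diagram which is
special and alternating.  All the crossings of such a diagram have the
same sign.  From now on $K$ is a nontrivial special alternating knot of
genus~$g$, and its crossings are positive.  The lowest term of $J_N$ is
then $q^{g(N-1)}$; see \cite[Section~2]{Le} for the degree, and
Lemma~\ref{lem:prob} for the sign.  Put $f_r=q^{-g}\phi_r$.  The
\emph{stability series} of~$K$ is the knot invariant
\begin{equation}\label{eq:F}
F_K(x,q)=\sum_{r\ge0}f_r(q)\,x^{g+r}.
\end{equation}

\subsection{The main result}
The following statement is established in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
For every special alternating knot $K$ with positive crossings, the
series $F_K$ resums the Melvin--Morton--Rozansky expansion of~$K$.  It
is annihilated by every operator that annihilates the colored Jones
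polynomials of~$K$.
\end{theorem}

For negative crossings the same holds with $q^{-1}$ in place of~$q$,
the coefficients being convergent for $|q|>1$.  The variable $q$ of
\cite{GM,OSSS} is inverse to ours, so that \eqref{eq:F} is, in their
convention, the series of the knot with negative crossings.

\begin{example}\label{ex:52}
For the knot $5_2$ we have $g=1$, $\Delta=2x-3+2x^{-1}$, and
\[
M_0=\frac x2+O(x^2),\qquad
M_1=\frac{(x-2+x^{-1})(5x-4+5x^{-1})}{\Delta^3}=\frac{5x}8+O(x^2).
\]
No Laurent polynomial with integer coefficients takes the value $1/2$
at $q=1$.  The tail is a false theta function \cite{GL15}, and indeed
\[
f_0(q)=q^{-1}\sum_{l\ge0}(-1)^lq^{l(l+1)/2},\qquad
f_0(e^{-h})=\frac12+\frac58\,h+O(h^2).
\]
\end{example}

\subsection{The uniform expansion}
In Theorem~\ref{thm:GL11} the number $x=q^N$ stays close to~$1$,
whereas the stability series describes the limit $x\to0$.  The next
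theorem connects the two ranges.  Throughout the paper $\zeta$ is a
root of unity of exact order $p\ge1$.

\begin{theorem}[uniform expansion]\label{thm:unif}
There are complex-valued functions $C_k$, $k\ge0$, depending on~$\zeta$
and real-analytic on $[0,1)$, such that for all $m\ge1$, $b>0$ and
$0<x_1<1$,
\[
x^{-g}J_N(\zeta e^{-h})=\sum_{k<m}C_k(x)\,h^k+O(h^m)
\qquad(h\to0^+,\ x=e^{-Nh}),
\]
uniformly over the multiples $N$ of~$p$ with $h^b\le x\le x_1$.  If
$\zeta=1$, then $C_k=x^{-g}M_k$.
\end{theorem}

\subsection{Consequences}
Let $\ADO_\zeta(y)$ be the Akutsu--Deguchi--Ohtsuki polynomial of~$K$,
normalized as in~\eqref{eq:ADO} below; for instance $\ADO_1=1$ and
$\ADO_{-1}=\Delta$.  Combined with the Master Theorem, the uniform
expansion gives the formula conjectured in \cite{GHNPPS}.

\begin{theorem}\label{thm:ADO}
As $h\to0^+$, each $f_r(\zeta e^{-h})$ has an asymptotic expansion in
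nonnegative integer powers of~$h$.  Coefficientwise in~$x$,
\[
\lim_{h\to0^+}F_K(x,\zeta e^{-h})
=\frac{\ADO_\zeta(x/\zeta)}{\Delta(x^p)}\,.
\]
\end{theorem}

In particular, the tail tends at $q=1$ to the reciprocal of a number of
arborescences (Corollary~\ref{cor:tail}).

\section{Basic properties of the state sum}\label{sec:state}

We write $(z;q)_k=\prod_{0\le l<k}(1-zq^l)$, $(q)_k=(q;q)_k$, and
$\binom ik_q$ for the Gaussian binomial coefficient.

\subsection{Balanced states}
Let $D$ be a special alternating diagram of~$K$, with $|D|$ crossings.
The faces bounded by the Seifert circles are \emph{black} and the
others are \emph{white}.  Draw each crossing~$c$ with both strands
pointing upwards.  It has a Seifert circle $L(c)$ on its left, a
Seifert circle $R(c)$ on its right, a white face $c^-$ below it and a
white face $c^+$ above it.
\begin{center}
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
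\draw[thick,->] (-1,-1) -- (1,1);
\draw[thick] (1,-1) -- (0.15,-0.15);
\draw[thick,->] (-0.15,0.15) -- (-1,1);
\node at (-1.25,-1.1) {$i$}; \node at (1.25,-1.1) {$j$};
\node at (-1.25,1.1) {$i'$}; \node at (1.3,1.1) {$j'$};
\node at (-1.1,0) {$L(c)$}; \node at (1.1,0) {$R(c)$};
\node at (0,-0.8) {$c^-$}; \node at (0,0.85) {$c^+$};
\end{tikzpicture}
\end{center}
Since $D$ is special, each Seifert circle is either a \emph{left}
circle at all its crossings or a \emph{right} circle at all of them.
Its edges are called left or right edges accordingly.  Let $v$ be the
number of left circles.

Choose a right edge $e_0$, the \emph{root}, and send a point of it to
infinity, so that $D$ becomes a long knot with upward ends.  Let
$\rot(e)\in\Z$ be the number of counterclockwise turns of the edge~$e$.
These numbers add up to $1$ along a left circle, to $0$ along the
circle of~$e_0$, and to $-1$ along any other right circle.

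A \emph{state} is a family $s=(s_e)$ of nonnegative integers on the
edges which is \emph{balanced}: its values at each crossing, named as
in the picture, satisfy $i+j=i'+j'$.  Put
$\rot(s)=\sum_e\rot(e)s_e$ and
\begin{equation}\label{eq:P}
P_c=\binom{i}{j'}_{q^{-1}}(yq^{-j})^{j'}\,(yq^{-j};q^{-1})_{i-j'},
\end{equation}
with $P_c=0$ if $j'>i$.  Let $n=N-1$, $x=q^N$ and $y=q^n$.  The
construction of Reshetikhin and Turaev \cite{RT,KM}, with the
$R$-matrix normalized as in \cite[Section~2.1]{OSSS} and $q$ inverted,
reads
\[
J_N=\sum_s\ \prod_e\bigl(y^{1/2}q^{-s_e}\bigr)^{\rot(e)}
\prod_cy^{(1+j-j')/2}P_c .
\]
The sum is over the states with values in $\{0,\dots,n\}$ and a
prescribed value $s_0$ at the root.  It does not depend on
$s_0\in\{0,\dots,n\}$, because a long knot acts on an irreducible
representation by a scalar.

Each right edge occurs once as~$j$ and once as~$j'$, so that
$\sum_c(j-j')=0$.  Moreover $D$ has $|D|+1-2g$ Seifert circles
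\cite{Crowell}, whence $|D|+\sum_e\rot(e)=2g+2v$.  Therefore
\begin{equation}\label{eq:state}
J_N=y^{g+v}\sum_sq^{-\rot(s)}\prod_cP_c .
\end{equation}
At $q=\zeta$, with $y$ a free variable, the same $R$-matrix acts on a
representation of dimension~$p$.  The pivotal element is then raised to
the power $1-p$, and the resulting invariant is \cite{ADO,Wil}
\begin{equation}\label{eq:ADO}
\ADO_\zeta(y)=y^{(1-p)(g+v)}\sum_s\zeta^{-\rot(s)}\prod_cP_c ,
\end{equation}
the sum being over the states with values in $\{0,\dots,p-1\}$ that
vanish at the root.

\subsection{Row sums}
Define three linear maps on polynomials in $u$ and~$y$ by
\begin{gather*}
\mathsf a\bigl(u^j\psi(y)\bigr)=u^j(1-yq^{-j})\,\psi(y/q),\qquad
\mathsf b\bigl(u^j\psi(y)\bigr)=u^j\,yq^{-j}\,\psi(y),\\
\mathsf c\bigl(u^j\psi(y)\bigr)=u^{j+1}\psi(y/q).
\end{gather*}
Then $\mathsf{ab}=q^{-1}\mathsf{ba}$, and $\mathsf c$ commutes with
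$\mathsf a$ and~$\mathsf b$.  Give each crossing its own copy of the
block
$\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&0\end{smallmatrix}\right)$,
with rows indexed by its incoming edges and columns by its outgoing
edges.  Together these blocks form a variant of the deformed Burau
matrix of \cite{HL}.  Entries in different rows commute, so it is a
right-quantum matrix in the sense of \cite{Han}.  Its row sums $S_e$
are the elements $\mathsf a+\mathsf b$ and~$\mathsf c$, and the
$q$-binomial theorem gives
\begin{equation}\label{eq:rows}
(\mathsf a+\mathsf b)^i\,\mathsf c^j\cdot1
=\sum_{j'}\binom{i}{j'}_{q^{-1}}\mathsf b^{j'}\mathsf a^{i-j'}u^j
=u^j\sum_{j'}P_c .
\end{equation}
Thus $\prod_cP_c$ is the value of the balanced part of
$\prod_eS_e^{s_e}$, the part in which each edge is used equally often
as a row and as a column.

\begin{lemma}\label{lem:prob}
Let $y=q^n$ and $0\le i,j\le n$.  Then $P_c=0$ unless
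$\max(0,i+j-n)\le j'\le i$, and in this range
\begin{equation}\label{eq:Pfact}
P_c=q^{j'(n-i')}\,
\frac{(q)_i\,(q)_{n-j}}{(q)_{j'}\,(q)_{n-i'}\,(q)_{i-j'}}\,.
\end{equation}
For $0<q<1$ and fixed $i,j$, these numbers form a probability law
on~$j'$.
\end{lemma}

\begin{proof}
The first assertions follow from~\eqref{eq:P} and
$\binom{i}{j'}_{q^{-1}}=q^{-j'(i-j')}\binom{i}{j'}_q$.  The row sum
$\mathsf a+\mathsf b$ fixes~$u^j$, so the total is~$1$
by~\eqref{eq:rows}.
\end{proof}

For $0<q<1$ we attach to a crossing the numbers
\begin{equation}\label{eq:eta}
\begin{gathered}
\alpha=q^{j},\qquad \alpha'=q^{j'},\qquad
\beta=q^{n-i},\qquad \beta'=q^{n-i'},\\
\eta=\alpha'+\beta'-y\,\alpha'/\alpha-1 .
\end{gathered}
\end{equation}
The balance condition is $\alpha'/\alpha=\beta'/\beta$.  The law of
Lemma~\ref{lem:prob} is concentrated near $\eta=0$.

\begin{lemma}\label{lem:conc}
For every $\varepsilon\in(0,1)$ there are $\kappa,h_0>0$, independent
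of $n,i,j$, such that $P_c\le e^{-\kappa/h}$ whenever $q=e^{-h}$,
$0<h\le h_0$ and $|\eta|\ge\varepsilon$.
\end{lemma}

\begin{proof}
Fix $i,j$, and index all quantities by $k=j'$, taken in the support of
the law.  Put
\[
\gamma_k=\alpha'\beta'(1-q^{i-k}),\qquad
\delta_k=(1-\alpha')(1-\beta').
\]
Both lie in $[0,1]$, and $\eta_k=\gamma_k-\delta_k$.  Since
$1+\eta_{k+1}=q(1+\eta_k)$, we have $|\eta_{k+1}-\eta_k|\le2h$.
Also $0\le\delta_{k+1}-\delta_k\le2h$, and \eqref{eq:Pfact} gives
$P_{k+1}/P_k=q\gamma_k/\delta_{k+1}$.

Let $h\le\varepsilon/12$.  If $\eta_k\ge\varepsilon/2$, then
$\gamma_k>0$, so $k+1$ is in the support.  Moreover
$q\gamma_k\ge\delta_{k+1}+\varepsilon/4$, whence
$P_{k+1}\ge(1+\varepsilon/4)P_k$.  If $\eta_k\le-\varepsilon/2$, then
$\delta_k>0$, so $k-1$ is in the support.  Moreover
$q\gamma_{k-1}\le\delta_k-\varepsilon/4$, whence
$P_{k-1}\ge(1+\varepsilon/4)P_k$.  Starting from
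$|\eta_k|\ge\varepsilon$, we can make
$\lfloor\varepsilon/(4h)\rfloor$ such steps, and the probability
reached at the end is at most~$1$.
\end{proof}

\subsection{Complex values of $q$}

\begin{lemma}\label{lem:bounds}
There is a positive integer $A$, depending on $D$ and~$\zeta$, for
which the following hold.

\textup{(i)} For $0<h\le1/2$, the weights \eqref{eq:Pfact}, as
functions of~$q$, satisfy
$|P_c(\zeta e^{-h})|\le h^{-A}\,P_c(e^{-ph})^{1/p}$.

\textup{(ii)} For $q=\zeta e^{-h}$, $0<h\le1/2$ and $N\ge1$, we have
$|x^{-g}J_N(q)|\le h^{-A}|x|^{-A}$.

\textup{(iii)} On each circle $|q|=\rho<1$ we have
$x^{-g}J_N(q)=O(N^A\rho^{-AN})$.
\end{lemma}

\begin{proof}
(i) Let $q=\zeta e^{-h}$, $Q=e^{-ph}$ and
$G_a(l)=\log|1-\zeta^ae^{-lh}|$.  Then
\[
\log|(q)_k|-\frac1p\log(Q)_k
=\sum_{a=0}^{p-1}\sum_{l=1}^k
\Bigl(\mathbf 1_{l\equiv a\ (\mathrm{mod}\ p)}-\frac1p\Bigr)G_a(l).
\]
For $l\ge1$ the function $G_a$ is $O(\log(1/h))$ and has at most two
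intervals of monotonicity.  By Abel summation the right-hand side is
$O(\log(1/h))$, uniformly in~$k$.  Apply this to the five factorials
in~\eqref{eq:Pfact}.

(ii) and (iii) The sum \eqref{eq:state} has at most $N^{2|D|}$ terms,
and $\rot(s)=O(N)$.  For (ii), use (i), Lemma~\ref{lem:prob} and
$Nh\le|x|^{-1}$, and increase~$A$.  For (iii), note that $|(q)_k|$ lies
between $(\rho;\rho)_\infty$ and $(-\rho;\rho)_\infty$, so that the
weights are bounded.
\end{proof}

\section{The Laplacian of a special diagram}\label{sec:lap}

We now determine the balanced states for which $\eta$ is small at every
crossing.  The estimates must be uniform down to the value $w=0$ of the
parameter below.

\begin{lemma}\label{lem:kernel}
Let $0\le w\le1$.  Suppose that real numbers $X_C$, indexed by the
Seifert circles, and $Y_f$, indexed by the white faces, satisfy
\begin{equation}\label{eq:lin}
X_{L(c)}+X_{R(c)}-Y_{c^+}-wY_{c^-}=0
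\end{equation}
at every crossing~$c$.  Then $Y$ is constant, and $X$ is constant on
the left circles and on the right circles.
\end{lemma}

\begin{proof}
Let $f(e)$ be the white face adjacent to an edge~$e$.  For an edge $e$
of a right circle~$R$, put $\mu(e)=Y_{f(e)}-X_R$.  Consider a left
circle~$L$, with crossings $c_1,\dots,c_d$ in cyclic order, and let
$a_t$ and $b_t$ be the incoming and the outgoing right edge at~$c_t$.
By the definition of~$\mu$ and by~\eqref{eq:lin},
\begin{equation}\label{eq:mu}
\mu(b_t)-\mu(a_t)=Y_{c_t^+}-Y_{c_t^-},\qquad
\mu(b_t)=X_L-wY_{c_t^-}.
\end{equation}
Since $c_t^+=c_{t+1}^-$, it follows that
\[
\mu(b_{t+1})=(1-w)\mu(b_t)+w\mu(a_t),\qquad
\sum_t\mu(b_t)=\sum_t\mu(a_t).
\]
Consequently
\begin{equation}\label{eq:harm}
\mu(b_t)=\sum_{l=1}^d\omega_l\,\mu(a_{t-l}),\qquad
\omega_l=\frac{(1-w)^{l-1}}{1+(1-w)+\dots+(1-w)^{d-1}}\,.
\end{equation}
For $w>0$ this comes from iterating the first relation around~$L$.  For
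$w=0$ the first relation makes $\mu(b_t)$ independent of~$t$, and the
second gives its value.

The $\omega_l$ are nonnegative and add up to~$1$.  Hence the equations
\eqref{eq:harm}, for all~$L$, say that $\mu$ lies in the kernel of the
Laplacian of a weighted directed graph whose vertices are the right
edges.  By the matrix-tree theorem \cite{Tutte}, the minor obtained by
deleting the row and the column of~$e_0$ is the total weight of the
arborescences converging to~$e_0$.  Along the knot, the right edge
that follows $a_t$ is~$b_{t+1}$.  So the arcs $b_{t+1}\to a_t$, of
weight $\omega_1\ge1/d$, form a single cycle through all the vertices.
Removing the arc that leaves~$e_0$ gives an arborescence of positive
weight, and the minor is positive.

Therefore $\mu$ is constant.  By~\eqref{eq:mu} and the connectedness
of~$D$, so is~$Y$, and the assertion on~$X$ follows
from~\eqref{eq:lin}.
\end{proof}

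Let $t=(t_e)$ be a family of real numbers on the edges.  At a crossing,
denote by $\alpha,\alpha'$ the values of $e^{-t_e}$ on the incoming and
the outgoing right edge, and by $\beta,\beta'$ the values on the left
edges.  We call $t$ \emph{balanced} if $\alpha'/\alpha=\beta'/\beta$ at
every crossing, and we put
\[
\eta_c(t)=\alpha'+\beta'-w\,\alpha'/\alpha-1 .
\]
For $0\le w<\alpha_0<1$ let $\beta_0=1+w-\alpha_0$.  The
\emph{equilibrium} $t^*$ is the balanced family with
$e^{-t^*_e}=\alpha_0$ on the right edges and $e^{-t^*_e}=\beta_0$ on
the left edges.  It satisfies $\eta_c(t^*)=0$ for all~$c$.

\begin{proposition}[rigidity]\label{prop:rigid}
There is a constant $\Gamma$, depending only on~$D$, with the following
property.  If $t$ is balanced, $t_{e_0}=t^*_{e_0}$, and
$\varepsilon=\max_c|\eta_c(t)|$ is at most $1/\Gamma$, then
$|e^{-t_e}-e^{-t^*_e}|\le\Gamma\varepsilon$ for every edge~$e$.
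\end{proposition}

\begin{proof}
The white faces are the vertices of a plane graph with edges
$c^-\to c^+$, whose faces correspond to the Seifert circles.  Around
each Seifert circle the product of the ratios
$\alpha'/\alpha=\beta'/\beta$ is~$1$.  Hence there are positive numbers
$Y_f$ with $Y_{f(e_0)}=1$ and $Y_{c^-}/Y_{c^+}=\alpha'/\alpha$ for
all~$c$.  Then $Y_{f(e)}e^{-t_e}$ has the same value $X_C$ on all the
edges of a circle~$C$, and the left-hand side of~\eqref{eq:lin} is
$Y_{c^+}\eta_c(t)$.

Subtract from $(X,Y)$ the solution $X_R=\alpha_0$, $X_L=\beta_0$, $Y=1$
of~\eqref{eq:lin}, and let $\Theta$ be the maximum norm of the
difference.  This difference vanishes at the two faces adjacent
to~$e_0$.  On such vectors the linear map in~\eqref{eq:lin} is
injective for every $w\in[0,1]$, by Lemma~\ref{lem:kernel}.  By
compactness, $\Theta\le\Gamma_0\,\varepsilon(1+\Theta)$ with $\Gamma_0$
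independent of~$w$.  If $\Gamma_0\varepsilon\le1/3$, then
$\Theta\le\frac32\Gamma_0\varepsilon\le\frac12$, and
$e^{-t_e}=X_C/Y_{f(e)}$ differs from $e^{-t_e^*}$ by at most $4\Theta$.
Take $\Gamma=6\Gamma_0$.
\end{proof}

\section{The uniform expansion}\label{sec:unif}

In this section $q=\zeta e^{-h}$, the integers $N$ and $s_0$ are
multiples of~$p$, and
\[
x=e^{-Nh},\qquad w=x^p,\qquad \alpha_0=e^{-phs_0}.
\]
The pair $(x,\alpha_0)$ is kept in a compact subset of
\[
\Omega=\{(x,\alpha_0):\ x\ge0,\ x^p<\alpha_0<1\},
\]
and all estimates are uniform on it.  Thus the value $s_0$ at the root
is of order $1/h$.  This choice keeps the relevant states away from the
boundary of the range of summation.

For a state~$s$, put $z_e=s_e$ on the right edges, $z_e=n-s_e$ on the
left edges, and $t=phz$.  Then $t$ is balanced and
$t_{e_0}=t^*_{e_0}$.  Since each left circle makes one turn,
\eqref{eq:state} becomes
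\begin{equation}\label{eq:statez}
x^{-g}J_N=q^{-g}\sum_zq^{\ell(z)}\prod_cP_c ,
\end{equation}
where $\ell$ is an integral linear form independent of~$N$.  The
flows on~$D$ form a space of dimension $|D|+1$, so the balanced
families with a given value at the root form an affine space of
dimension~$|D|$.

With $\Li_2(z)=\sum_{l\ge1}z^l/l^2$, define
\begin{align*}
I_c(t)={}&\log\alpha'\,\log\beta'+\Li_2(\alpha')+\Li_2(\beta')
-\frac{\pi^2}6\\
&+\Li_2\Bigl(\frac w{\alpha\beta'}\Bigr)
-\Li_2\Bigl(\frac w\alpha\Bigr)-\Li_2\Bigl(\frac w\beta\Bigr).
\end{align*}
We have $\alpha_0,\beta_0<1$ and
$\alpha_0\beta_0-w=(1-\alpha_0)(\alpha_0-w)>0$.  Hence the five
arguments of $\Li_2$ lie in $[0,1)$ and are bounded away from~$1$ when
$t$ is near~$t^*$.  In particular, every balanced integer family~$z$
with $phz$ near~$t^*$ comes from a state in the range of
Lemma~\ref{lem:prob}.

\begin{lemma}\label{lem:local}
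Fix the residues of the $z_e$ modulo~$p$.  For $t$ near~$t^*$ and
every~$m$,
\[
P_c=h^{1/2}\exp\Bigl(-\frac{I_c(t)}{p^2h}\Bigr)
\Bigl(\sum_{k<m}A_{c,k}(t,x)\,h^k+O(h^m)\Bigr),
\]
where the $A_{c,k}$ are analytic in $(t,x)$, the value $x=0$ included.
\end{lemma}

\begin{proof}
By~\eqref{eq:Pfact},
\[
P_c=\frac{q^{j'(n-i')}}{(q;q)_\infty}\cdot
\frac{(q^{j'+1};q)_\infty\,(q^{n-i'+1};q)_\infty\,
(xq^{-j-(n-i')};q)_\infty}
{(xq^{-j};q)_\infty\,(xq^{-(n-i)};q)_\infty}\,.
\]
For $|X|<1$ we have
$\log(Xq;q)_\infty=-\sum_{l\ge1}X^l/\bigl(l(\zeta^{-l}e^{lh}-1)\bigr)$.
After subtracting $1/(lh)$ when $p\mid l$, the factor
$1/(\zeta^{-l}e^{lh}-1)$ is a smooth function of $lh\ge0$ with bounded
derivatives, and this function depends only on $l$ modulo~$p$.  By
Taylor's formula,
\[
\log(Xq;q)_\infty+\frac{\Li_2(X^p)}{p^2h}
\]
has an asymptotic expansion in nonnegative powers of~$h$, uniform on
compact subsets of $|X|<1$, with holomorphic coefficients.  The same
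holds for $(X;q)_\infty=(1-X)(Xq;q)_\infty$.  By the modularity of
Dedekind's eta function, $(q;q)_\infty$ is a nonzero constant times
$h^{-1/2}\exp\bigl(-\pi^2/(6p^2h)+h/24\bigr)$, up to an exponentially
small relative error.  Finally $q^{z_e}=\zeta^{z_e}e^{-t_e/p}$, and
$q^{j'(n-i')}$ is a fixed root of unity times
$\exp\bigl(-\log\alpha'\log\beta'/(p^2h)\bigr)$.  Multiplying these
expansions gives the lemma.
\end{proof}

\begin{lemma}\label{lem:rate}
The function $I=\sum_cI_c$ vanishes at~$t^*$.  There is $\kappa>0$ such
that $I(t)\ge\kappa|t-t^*|^2$ for all balanced $t$ near~$t^*$ with
$t_{e_0}=t^*_{e_0}$.
\end{lemma}

\begin{proof}
Fix $\alpha,\beta$ and write $\alpha'=\alpha e^{-\sigma}$,
$\beta'=\beta e^{-\sigma}$.  With $\delta=(1-\alpha')(1-\beta')$,
differentiation gives
\begin{equation}\label{eq:dI}
\partial_\sigma I_c=\log\frac{\delta}{\delta+\eta_c}\,,\qquad
\partial_\sigma\eta_c=-(1+\eta_c).
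\end{equation}
We claim that $I_c=0$ when $\eta_c=0$, that is, when
$e^\sigma=\alpha+\beta-w$.  Let $w$ vary in $[0,\min(\alpha,\beta))$
with this value of~$\sigma$.  Since $\partial_\sigma I_c=0$ there,
\[
w\,\frac{dI_c}{dw}
=\log\frac{(1-w/\alpha)(1-w/\beta)}
{1-w(\alpha+\beta-w)/(\alpha\beta)}=0 .
\]
At $w=0$ we have $\alpha'+\beta'=1$, and $I_c=0$ is Euler's reflection
formula.  This proves the claim.

By the claim and~\eqref{eq:dI}, $I_c=\eta_c^2/(2\delta)+O(|\eta_c|^3)$
near~$t^*$, where $\delta$ is bounded away from zero.  It remains to
apply Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:unif}}]
Let $\chi$ be a smooth function, equal to~$1$ near~$0$, whose support
is so small that Lemmas~\ref{lem:local} and~\ref{lem:rate} apply when
$\chi(t-t^*)\neq0$.  We first show that the factor $\chi(t-t^*)$ may be
inserted in~\eqref{eq:statez}.

If $\chi(t-t^*)\ne1$, then by Proposition~\ref{prop:rigid} some
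$|\eta_c(t)|$ exceeds a fixed positive number.  Now $\eta_c(t)$ differs
by at most $ph$ from the number~$\eta$ of~\eqref{eq:eta}, computed with
$e^{-ph}$ in place of~$q$.  By Lemmas~\ref{lem:conc}
and~\ref{lem:bounds}\,(i), the product $\prod_cP_c$ is exponentially
small in~$1/h$.  Since $x\ge h^b$, the number of states and the factors
$|q^{\ell(z)}|$ are bounded by powers of~$1/h$.  The total error is
therefore exponentially small.

Split the remaining sum according to the residues of~$z$ modulo~$p$.
By Lemma~\ref{lem:local}, each part is a combination, with coefficients
$1,h,\dots,h^{m-1}$, of sums
\begin{equation}\label{eq:lattice}
h^{|D|/2}\sum_t\chi(t-t^*)\,H(t,x)\,e^{-I(t)/(p^2h)},
\end{equation}
with $H$ analytic.  The error is $O(h^m)$ times the same sum with
$|\chi|$ in place of $\chi H$.  Here $t$ runs over a translate of $h$
times a fixed lattice of rank~$|D|$.

In the variable $(t-t^*)/\sqrt h$ the summand stays in a bounded subset
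of the Schwartz space, by Lemma~\ref{lem:rate}, and the mesh of the
lattice is of order~$\sqrt h$.  By Poisson summation, \eqref{eq:lattice}
is a constant times $h^{-|D|/2}\int\chi He^{-I/(p^2h)}\,dt$, up to an
error smaller than any power of~$h$.  The minimum of~$I$ is zero and is
nondegenerate, so Laplace's method expands this expression in
nonnegative integer powers of~$h$.  The coefficients are polynomials in
the derivatives of $H$ and~$I$ at~$t^*$ and in the inverse square root
of the Hessian determinant.  We obtain the required expansion, with
coefficients $C_k(x,\alpha_0)$ analytic on~$\Omega$.

Fix $x\in(0,1)$ and take $s_0=\vartheta N$, with $\vartheta\in(0,1)$
rational and $N$ tending to infinity through suitable multiples.  Then
$\alpha_0=x^{p\vartheta}$.  As $J_N$ does not depend on~$s_0$, the
uniqueness of asymptotic expansions shows that
$C_k(x,x^{p\vartheta})$ does not depend on~$\vartheta$.  By continuity
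$C_k$ is a function of $x$ alone.  To cover the range
$h^b\le x\le x_1$, choose $s_0$ so that $\alpha_0\to(1+x_1^p)/2$.

Finally let $\zeta=1$.  By Theorem~\ref{thm:GL11}, $C_k=x^{-g}M_k$ on
$(x_0,1)$.  By analyticity this holds on $[0,1)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $a_N=q^{-gN}J_N$ and
\[
e^{(m)}_N=a_N-\sum_{r<m}f_r\,q^{rN}.
\]
By Theorem~\ref{thm:GL15}, after increasing the integers~$d_m$,
\begin{equation}\label{eq:order}
e^{(m)}_N\in q^{mN-d_m}\,\Z[[q]].
\end{equation}
We turn this formal statement into an estimate, first for fixed~$q$ and
then uniformly in~$h$.

\begin{lemma}\label{lem:conv}
The series $f_r$ converge for $0<|q|<1$.  For each such~$q$ and each
real $\nu<m$, we have $e^{(m)}_N(q)=O(|q|^{\nu N})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $f_0,\dots,f_{m-1}$ converge, and let $0<\rho<1$.  By
Lemma~\ref{lem:bounds}\,(iii), $e^{(m)}_N=O(N^A\rho^{-AN})$ on the
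circle $|q|=\rho$.  By~\eqref{eq:order} for $m+1$, the coefficient of
$q^l$ in~$f_m$ equals that of $q^{l+mN}$ in~$e^{(m)}_N$ when
$N=l+d_{m+1}+1$.  Cauchy's inequality shows that it is
$O(l^A\rho^{-(A+m+1)l})$ as $l\to\infty$.  Since $\rho$ is arbitrary,
$f_m$ converges.

The function $q^{d_m-mN}e^{(m)}_N$ is now holomorphic in the unit disk.
For $|q|<\rho$, the maximum principle gives
$e^{(m)}_N(q)=O\bigl(N^A\rho^{-(A+m)N}|q|^{mN}\bigr)$.  Take $\rho$
close to~$1$.
\end{proof}

\begin{proposition}\label{prop:transfer}
There is a constant $A'>0$, independent of~$m$, such that for every
$m\ge1$ and $q=\zeta e^{-h}$,
\[
e^{(m)}_N(q)=O\bigl(h^{-A'm}\,|q|^{(m-1)N}\bigr)\qquad(h\to0^+),
\]
uniformly in $N\ge1$.
\end{proposition}

\begin{proof}
Implied constants may depend on~$m$, but not on $h$ or~$N$.  Some
nonzero operator annihilates the sequence~$a$.  Dividing it on the left
by a power of~$x$, we get a relation $T(E)a=x\calM_1a$, where
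$T\in\Z[q^{\pm1}][E]$ is nonzero and $\calM_1$ is an operator.  We
claim that for every $k\ge1$ there is an operator $\calM_k$ with
\begin{equation}\label{eq:iter}
T(q^{1-k}E)\cdots T(q^{-1}E)\,T(E)\,a=x^k\calM_k\,a .
\end{equation}
Indeed, $T(q^{-k}E)x^k=x^kT(E)$.  Both $T(E)\calM_k-\calM_kT(E)$ and
$\calM_kx\calM_1$ are divisible on the left by~$x$, so that
$T(E)\calM_ka=x\calM_{k+1}a$ for some operator $\calM_{k+1}$.

Let $\Pi(E)$ be the product in~\eqref{eq:iter} for $k=m+A$, and put
\[
u=\prod_{r<m}(E-q^r)\,a=\prod_{r<m}(E-q^r)\,e^{(m)}.
\]
By~\eqref{eq:iter} and Lemma~\ref{lem:bounds}\,(ii),
\begin{equation}\label{eq:Piu}
(\Pi(E)u)_N=O\bigl(h^{-A}|q|^{mN}\bigr),\qquad
u_N=O\bigl(h^{-A}|q|^{-AN}\bigr).
\end{equation}
Write $\Pi(E)=\Lambda\prod_{i=1}^d(E-\lambda_i)$, with
$|\lambda_1|\le\dots\le|\lambda_d|$ and $d=(m+A)\deg T$.  If the
leading coefficient of~$T$ vanishes to order $A_1\ge0$ at $q=\zeta$,
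then $1/\Lambda=O(h^{-A_1(m+A)})$.

The interval $[\,|q|^{m-1/4},|q|^{m-3/4}\,]$ has length of order~$h$.
It therefore contains a point~$\theta$ whose distance from each of the
numbers $|\lambda_i|$ and $|q|^r$, $r<m$, is at least a constant
times~$h$.  For a sequence~$\psi$ put
$\|\psi\|=\sup_{N\ge1}\theta^{-N}|\psi_N|$.  By Lemma~\ref{lem:conv},
this norm is finite for $e^{(m)}$ and for its images under polynomials
in~$E$.  Since $\theta\|\psi\|=\max(|\psi_1|,\|E\psi\|)$, every
sequence of finite norm satisfies
\begin{align}
(|\lambda|-\theta)\,\|\psi\|&\le\|(E-\lambda)\psi\|,\label{eq:big}\\
(\theta-|\lambda|)\,\|\psi\|&\le\|(E-\lambda)\psi\|+|\psi_1|.
\label{eq:small}
\end{align}

Apply these in turn to $\psi=\prod_{l<i}(E-\lambda_l)\,u$ and
$\lambda=\lambda_i$, for $i=1,\dots,d$.  Use \eqref{eq:small} if
$|\lambda_i|<\theta$, and \eqref{eq:big} otherwise.  In the first case
all the preceding roots have modulus less than~$1$, so
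$\psi_1=O(h^{-A})$ by~\eqref{eq:Piu}.  Hence
\[
\|u\|=O\bigl(h^{-d}\,(\|\Pi(E)u\|/|\Lambda|+h^{-A})\bigr)
=O\bigl(h^{-d-A_1(m+A)-A}\bigr).
\]
Now $m$ applications of~\eqref{eq:big}, with $\lambda=q^r$, give
$\|e^{(m)}\|=O(h^{-m}\|u\|)$.  The total exponent of $1/h$ is at most a
constant times~$m$, and $\theta\le|q|^{m-1}$.
\end{proof}

\begin{proposition}\label{prop:coeff}
With the functions $C_k$ of Theorem~\textup{\ref{thm:unif}}, for every
$r\ge0$,
\[
f_r(\zeta e^{-h})\;\sim\;\sum_{k\ge0}h^k\,[x^r]C_k(x)\qquad(h\to0^+).
\]
\end{proposition}

\begin{proof}
Let $b=A'+1$, fix $m\ge1$, and put
\[
\epsilon_r=f_r(\zeta e^{-h})-\sum_{k<m}h^k\,[x^r]C_k(x).
\]
Choose multiples $N_1,\dots,N_m$ of~$p$ such that
$e^{-N_ih}=h^b\xi_i$, with $\xi_i\to i+1$ as $h\to0$.  By
Proposition~\ref{prop:transfer},
\[
a_{N_i}=\sum_{r<m}f_r(\zeta e^{-h})\,(h^b\xi_i)^r+O(h^{m-b}).
\]
Compare this with Theorem~\ref{thm:unif}, in which each $C_k$ is
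replaced by its Taylor polynomial of degree $m-1$ at~$0$.  We get
\[
\sum_{r<m}\epsilon_r\,h^{br}\,\xi_i^r=O(h^{m-b})\qquad(i=1,\dots,m).
\]
The Vandermonde matrix of the $\xi_i$ has a bounded inverse, so
$\epsilon_r=O(h^{m-b(r+1)})$ for $r<m$.  As $b$ does not depend on~$m$,
and $m$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Convergence is part of Lemma~\ref{lem:conv}.  For $\zeta=1$ we have
$C_k=x^{-g}M_k$, and this function is analytic at~$0$.  So $M_k$ has no
term of degree less than~$g$, and $[x^r]C_k=[x^{g+r}]M_k$.  By
Proposition~\ref{prop:coeff}, $F_K$ resums~\eqref{eq:MMR}.

Let $\calL$ be an operator with $\calL J=0$, and write
$\calL F_K=\sum_{r\ge0}G_r(q)x^{g+r}$.  Applying $x^{-g}\calL x^g$
to~$e^{(m)}$ and using~\eqref{eq:order}, we see that
$\sum_{r<m}G_rq^{rN}$ has order at least $mN-O(1)$ in~$q$.  Letting
$N\to\infty$ gives $G_0=0$, $G_1=0$, and so on.
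\end{proof}

\section{The Master Theorem at roots of unity}\label{sec:MMT}

Let $B(w)$ be the matrix of Section~\ref{sec:state} at $q=1$, with the
row and the column of the root deleted.  Its block at each crossing is
$\left(\begin{smallmatrix}1-w&w\\1&0\end{smallmatrix}\right)$.
MacMahon's Master Theorem (see \cite[Section~7]{Han}) evaluates the sum
of the balanced terms:
\begin{equation}\label{eq:MMT}
\sum_s\prod_c\binom{i}{j'}w^{j'}(1-w)^{i-j'}
=\frac1{\det(\mathbf I-B(w))}\,.
\end{equation}
Here $s$ runs over all the states that vanish at the root, and the
identity holds whenever the series converges absolutely.  The
factorization in the next proof is a state sum version of a theorem of
Willetts \cite{Wil}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ADO}}]
By Proposition~\ref{prop:coeff} it suffices to prove that
$x^gC_0(x)=\ADO_\zeta(x/\zeta)/\Delta(x^p)$, and by analyticity we may
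take $x<1$ close to~$1$.  Fix such an~$x$, let $N\to\infty$ through
multiples of~$p$, with $h=-(\log x)/N$, and use \eqref{eq:state} with
$s_0=0$.

Let $\sigma$ be the largest value of a state of nonzero weight.  Follow
the knot from an edge of value~$\sigma$ to the root.  The value does
not decrease at an undercrossing, and it decreases by $i-j'$ at an
overcrossing.  Hence $\sum_c(i-j')\ge\sigma$.  By~\eqref{eq:Pfact},
\[
P_c=q^{j'(n-i')}\binom{i}{j'}_q\ \prod_{n-i'<l\le n-j}(1-q^l).
\]
The last product has $i-j'$ factors.  They have modulus at most~$2$,
and at most $1-x$ when $p\mid l$.  Therefore
\[
\prod_c|P_c|\le4^{|D|\sigma}(1-x)^{\sigma/p-|D|}.
\]
The factor $q^{-\rot(s)}$ is bounded, and at most $(\sigma+1)^{2|D|}$
states have largest value~$\sigma$.  For $x$ close to~$1$, dominated
convergence gives
\begin{equation}\label{eq:C0}
x^gC_0(x)=y^{g+v}\sum_s\zeta^{-\rot(s)}\prod_cP_c ,
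\end{equation}
where $P_c$ is now \eqref{eq:P} at $q=\zeta$, $y=x/\zeta$, and $s$ runs
over all the states that vanish at the root.  The same estimate shows
that \eqref{eq:MMT} converges absolutely for $w$ close to~$1$.

Write $s=p\tilde s+\bar s$ with $0\le\bar s_e<p$.  By the $q$-Lucas
theorem,
\[
\binom{i}{j'}_{\zeta^{-1}}
=\binom{\tilde\imath}{\tilde\jmath'}
\binom{\bar\imath}{\bar\jmath'}_{\zeta^{-1}} .
\]
So a nonzero term has $\bar\jmath'\le\bar\imath$ at every crossing.
Then $\bar\imath'$ is the residue of the nonnegative integer
$\bar\imath+\bar\jmath-\bar\jmath'$, whence
$\bar\imath'+\bar\jmath'\le\bar\imath+\bar\jmath$.  Summed over the
crossings, both sides give $\sum_e\bar s_e$.  Thus equality holds
everywhere, and both $\bar s$ and $\tilde s$ are states.

Put $w=y^p=x^p$.  Since $(y\zeta^{-j};\zeta^{-1})_p=1-w$, the term
of~$s$ in~\eqref{eq:C0} is the term of~$\bar s$ in~\eqref{eq:ADO} times
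the term of~$\tilde s$ in~\eqref{eq:MMT}.  Hence
\[
x^gC_0(x)=\ADO_\zeta(y)\,\frac{w^{g+v}}{\det(\mathbf I-B(w))}\,.
\]
For $\zeta=1$ the left-hand side is $M_0=1/\Delta$.  This gives the
classical identity
\begin{equation}\label{eq:alex}
\det(\mathbf I-B(w))=w^{g+v}\Delta(w),
\end{equation}
and the theorem follows for every~$\zeta$.
\end{proof}

\section{Further consequences}\label{sec:cons}

\subsection{The tail and arborescences}
Let $G$ be the directed graph whose vertices are the left circles and
whose arcs are the right edges: a right edge from the crossing $c$ to
the crossing $c'$ is an arc from $L(c)$ to~$L(c')$.  Let $\tau(G)$ be
the number of arborescences of~$G$ converging to the initial vertex of
the arc~$e_0$.

\begin{corollary}\label{cor:tail}
The tail $\phi_0(q)$ tends to $1/\tau(G)$ as $q\to1^-$.  At every root
of unity~$\zeta$ it has a radial limit, which belongs to
$\tau(G)^{-1}\Z[\zeta]$.
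\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ADO} it suffices to show that the lowest term
of~$\Delta(w)$ is $\tau(G)w^{-g}$.  This is known \cite{Crowell,MS},
and can be read from~\eqref{eq:alex} by the matrix-tree theorem.  An
arborescence on the edges of~$D$ converging to~$e_0$ must leave each
left circle at least once, and each exit has weight~$w$.  Those with
exactly $v$ exits correspond to the arborescences counted
by~$\tau(G)$.
\end{proof}

For $5_2$ we have $\tau(G)=2$, in agreement with Example~\ref{ex:52}.
At $\zeta=-1$, Theorem~\ref{thm:ADO} gives $f_0\to-1$, which is the
first coefficient of $\Delta(-x)/\Delta(x^2)$.

\subsection{Large colors}
For special alternating knots, Theorem~\ref{thm:unif} removes the
smallness assumption from Theorem~\ref{thm:GL11}.

\begin{corollary}
For every real $\xi>0$, as $N\to\infty$,
\[
J_N(e^{-\xi/N})\;\sim\;\sum_{k\ge0}M_k(e^{-\xi})\,(\xi/N)^k .
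\]
\end{corollary}

\begin{remark}
If a reduced alternating diagram has a negative crossing, the lowest
degree of~$J_N$ is quadratic in~$N$ \cite{Le}, so that $J_N$ itself has
no expansion of the form~\eqref{eq:F}.  Theorem~\ref{thm:main}
therefore covers all the alternating knots that have such an expansion.
Lemmas~\ref{lem:prob} and~\ref{lem:conc} apply to every positive
diagram.  When the Seifert circles are nested, however, the equilibrium
approaches the boundary of the range of summation as $x\to0$, and we
have not extended Theorem~\ref{thm:unif} to that case.
\end{remark}

\section*{Use of AI}
The proofs and the text of this paper were produced by the AI assistant
Claude (Anthropic).

\end{document}
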